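\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,enumerate}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dem}{\noindent{\sc Proof: }}
\newcommand{\findem}{\hfill$\Box$\par\medskip}
\newcommand{\rqe}{\noindent{\sc Remark: }}
\newcommand{\notation}{\noindent{\sc Notation: }}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Frac}{Frac}

\title[Cohomology algebras with no K\"ahler model]{Rigid cohomology algebras with no K\"ahler model, even after alteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

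Berthelot's finiteness, duality and K\"unneth theorems \cite{B1,B2}, together with Petrequin's Chern classes and cycle classes \cite{Pet}, make rigid cohomology a Weil cohomology. It thus has the formal properties of the cohomology of complex varieties. When a smooth proper variety lifts to characteristic zero, more is true: its rigid and $\ell$-adic cohomology algebras all come, after extension of scalars, from one complex variety. Serre \cite{Ser} showed that a lifting need not exist. Van Dobben de Bruyn \cite{vDdB} showed that it need not exist even after an alteration. One may still hope that the cohomological consequence survives, so that every variety is dominated by one with the cohomology algebra of a complex projective manifold.

In this article we show that it does not. In every characteristic $p>0$ we construct a smooth projective surface $S$ with the following property: \emph{no smooth proper variety dominating $S$, of any dimension, has the rigid or $\ell$-adic cohomology algebra of a compact K\"ahler manifold, over any field of coefficients.} The same method shows that none of these varieties lifts to characteristic zero even as a formal scheme.

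The article is organized as follows.

The first section fixes the notation and lists the properties of cohomology that we use.

\vspace{.3cm}

In the second section we construct $S$. It is an ample divisor in a product of three curves, and its first Chern class records all the endomorphisms of a supersingular abelian surface. This way of recording endomorphisms, and the irreducibility statement of Lemma \ref{irred}, are due to van Dobben de Bruyn \cite{vDdB}; we reprove them in the form we need. He uses them by lifting pencils and line bundles to characteristic zero. Here there is no lifting, and everything has to be read from the cup product.

\vspace{.3cm}

The third section treats $S$ itself. Its cohomology algebra has no form over any ordered field, so it is not that of any topological space. The same holds for a rational sixfold. The obstruction is Serre's remark on supersingular elliptic curves (see \cite{Gro}), and the idea of recovering endomorphisms from a cohomology algebra is Voisin's \cite{Voi}. A variety whose $\Q_\ell$-cohomology algebra has no $\Q$-form was constructed by Hu and Zhang \cite{HZ}.

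\vspace{.3cm}

In the fourth section we pass to an arbitrary $Y$ dominating $S$. Its cohomology can be much larger than that of $S$, and the difficulty is to locate classes coming from $S$ by means of the product alone. We do this with an infinitesimal form of Catanese's isotropic subspace theorem \cite{Cat}. The main theorem (Theorem \ref{main}) says that every derivation of $H^*(Y)$ acts by a scalar on a certain four-dimensional subspace of $H^1(Y)$. We apply it to the Hodge decomposition (Theorem \ref{kahler}), and then to the Lie algebra of a $p$-adic Galois group (Theorem \ref{formal}).

\vspace{.3cm}

These results do not settle the main comparison problem, which asks whether the rigid and $\ell$-adic cohomology algebras of a variety always become isomorphic over a common field. They show that it cannot be solved by finding a K\"ahler manifold which accounts for both, even after an alteration.

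\section{Preliminaries and notation}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $K_0=\Frac W(k)$. Varieties are integral, separated and of finite type over $k$. The symbol $H^*$ denotes one of the theories
$$H^*_{rig}(-/K_0)\otimes_{K_0}\Lambda,\qquad H^*_{\text{\'et}}(-,\Q_\ell)\otimes_{\Q_\ell}\Lambda\quad(\ell\ne p),$$
where $\Lambda$ is an arbitrary extension of the field of coefficients. Tate twists are trivialized. On smooth proper varieties, rigid cohomology is rational crystalline cohomology \cite{B1}.

We use the following standard facts. For rigid cohomology see \cite{B2,Pet,Ill,KM}, and for the Lefschetz theorems see also \cite{Del}.
\begin{enumerate}[(a)]
\item $H^*$ satisfies the K\"unneth formula and Poincar\'e duality and has cycle classes. On smooth projective varieties it satisfies the weak and hard Lefschetz theorems and the blow-up formula.
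\item A surjective morphism of smooth proper varieties is injective on cohomology.
\item If $Y$ is smooth and proper, then $H^1(Y)=H^1(\Alb Y)$. The functor $H^1$ is exact on abelian varieties up to isogeny, and $\dim H^1(A)=2\dim A$.
\item Let $\Gamma$ be a smooth projective curve, $Y$ a smooth proper variety and $\gamma:\Gamma\to Y$ a morphism. Then the cup product of $\Gamma$ is nondegenerate on $\gamma^*H^1(Y)$.
\end{enumerate}
Fact (d) follows from (c) and Poincar\'e reducibility. Indeed, the kernel of the map $\Alb\Gamma\to\Alb Y$ has, up to isogeny, an orthogonal complement for the principal polarization.

\medskip
\notation For $Y$ smooth and proper, we put
$$R^n(Y)=\ker\Big(\bigwedge\nolimits^nH^1(Y)\to H^n(Y)\Big).$$
A linear endomorphism of $H^1(Y)$ is always extended to the exterior algebra as a derivation. A semilinear involution of $H^1(Y)$ is extended as a ring automorphism. All derivations and isomorphisms of cohomology algebras preserve the degree.

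\section{Construction of the surface}

\subsection{An endomorphism of a supersingular abelian surface}

Let $E$ be a supersingular elliptic curve and $A=E\times E$. Let $L$ be the divisor $E\times 0+0\times E$. The algebra
$$\mathcal E=\End(A)\otimes\Q$$
consists of the $2\times2$ matrices over a definite quaternion algebra \cite{Mum}. We write $u\mapsto u'$ for the Rosati involution defined by $L$.

Put $W=H^1(A)$. It has a basis $e_1,\dots,e_4$ such that
$$c_1(L)=e_1e_2+e_3e_4,\qquad \deg(e_1e_2e_3e_4)=1.$$
The alternating form $\langle x,y\rangle=\deg(x\,y\,c_1(L))$ satisfies $\langle e_1,e_2\rangle=\langle e_3,e_4\rangle=1$. The plane spanned by $e_1,e_2$ is orthogonal to the plane spanned by $e_3,e_4$. The adjoint of $u^*$ for this form is $u'^*$.

Since $\mathcal E$ is central simple of dimension $16$, the map $u\mapsto u^*$ gives an isomorphism
\begin{equation}\label{all}
\mathcal E^{op}\otimes_\Q\Lambda\xrightarrow{\ \sim\ }\End_\Lambda(W).
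\end{equation}

\begin{lemma}\label{generate}
There exists $u\in\End(A)$ such that $u$ and $u'$ generate the $\Q$-algebra $\mathcal E$.
\end{lemma}

\dem The condition is Zariski open on the affine space $\mathcal E$, and it is unchanged when $u$ is multiplied by a nonzero integer. Rational points are dense in $\mathcal E$. By (\ref{all}), it is therefore enough to find $v\in\End_\Lambda(W)$ which generates this algebra together with its adjoint.

Choose a basis of $W$ whose Gram matrix $J$ has all its entries above the diagonal equal to $1$. This is possible because such a matrix has Pfaffian $1$. The off-diagonal entries of $J^{-1}$ are then $\pm1$. Take $v=\mathrm{diag}(\lambda_1,\dots,\lambda_4)$. Its adjoint $J^{-1}vJ$ has entries
$$\sum_r (J^{-1})_{ir}J_{rj}\lambda_r.$$
Each is a nonzero linear form in the $\lambda_r$, as one sees by taking $r\notin\{i,j\}$.

For general $\lambda_r$, the matrix $v$ generates the diagonal matrices and its adjoint has no zero entry. Multiplying the adjoint on both sides by diagonal idempotents gives all the elementary matrices.
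\findem

We fix such a $u$ from now on.

\subsection{A first Chern class on a product of curves}

Put $(n_1,n_2,n_3)=(3,4,5)$ and choose smooth connected curves $C_i\in|n_iL|$. Their genera $n_i^2+1$ are distinct and at least $2$. Let
$$X=C_1\times C_2\times C_3\subset A^3.$$

\notation We write $V_i=H^1(C_i)\subset H^1(X)$, and $F_i\in H^2(X)$ for the class of a fibre of $X\to C_i$. The cup product of $C_i$ induces the form $n_i\langle\ ,\ \rangle$ on $W$. Restriction therefore identifies $W$ with a subspace $W_i$ of $V_i$.
\medskip

Let $\mu:A\times A\to A$ be the addition. The line bundle $P=\OO(\mu^*L-p_1^*L-p_2^*L)$ has first Chern class
\begin{equation}\label{P}
c_1(P)=e_1\otimes e_2-e_2\otimes e_1+e_3\otimes e_4-e_4\otimes e_3 .
\end{equation}
Set $u_{12}=u_{23}=1$ and $u_{13}=u$. For $i<j$, let $P_{ij}$ be the inverse image of $(1\times u_{ij})^*P$ under $X\to C_i\times C_j\subset A\times A$, and put
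$$D_{ij}=D_{ji}=c_1(P_{ij})\in W_i\otimes W_j .$$
Tensoring $P_{12}\otimes P_{13}\otimes P_{23}$ with a large multiple of the sum of three fibres, one for each projection, gives a very ample line bundle $M$. Its first Chern class is
\begin{equation}\label{D}
D=c_1(M)=m(F_1+F_2+F_3)+D_{12}+D_{13}+D_{23},\qquad m>0.
\end{equation}

For $i\neq j$, the K\"unneth formula defines a linear map $\varphi_{ij}:V_i\to V_j$ by
\begin{equation}\label{phi}
x\cdot D_{ij}=F_i\cdot\varphi_{ij}(x).
\end{equation}
Its image lies in $W_j$.

\begin{lemma}\label{loops}
The image of $\varphi_{21}$ is $W_1$. On $W_1$, the maps
$$\varphi_{21}\varphi_{32}\varphi_{13}\qquad\text{and}\qquad\varphi_{31}\varphi_{23}\varphi_{12}$$
are nonzero rational multiples of $u^*$ and $u'^*$ respectively.
\end{lemma}

\dem Let $i<j$. By (\ref{P}), for $x\in W_i$ we have
$$\varphi_{ij}(x)=n_i\,u_{ij}^*\big(\langle x,e_1\rangle e_2-\langle x,e_2\rangle e_1+\langle x,e_3\rangle e_4-\langle x,e_4\rangle e_3\big)=-n_i\,u_{ij}^*x .$$
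Now let $y\in W_j$. Computing $x\,y\,D_{ij}$ in two ways with (\ref{phi}) gives
$$n_i\langle x,\varphi_{ji}(y)\rangle=n_j\langle\varphi_{ij}(x),y\rangle .$$
Hence $\varphi_{ji}=-n_j\,u_{ij}'^*$ on $W_j$. Both assertions follow, since $u_{12}=u_{23}=1$.
\findem

We shall need these maps on ramified coverings of $X$. Let $g_i:C_i'\to C_i$ be finite morphisms of smooth projective curves, possibly inseparable. Write
$$g:X'=C_1'\times C_2'\times C_3'\to X$$
for their product, and put $V_i'=H^1(C_i')$. We regard $H^*(X)$ as a subalgebra of $H^*(X')$.

\begin{prop}\label{scalar}
Let $\theta$ be a derivation of $H^*(X')$ which preserves each $V_i'$ and the line $\Lambda D$. Then $\theta$ preserves $W_1$ and acts on it by a scalar.
\end{prop}

\dem The class $F_i$ spans $H^2(C_i')$. Formula (\ref{phi}) therefore extends $\varphi_{ij}$ to a map $V_i'\to V_j'$, whose image still lies in $W_j$.

Write $\theta D=\lambda D$. The derivation $\theta$ preserves the K\"unneth summands of $H^2(X')$, so (\ref{D}) gives
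$$\theta F_i=\lambda F_i,\qquad\theta D_{ij}=\lambda D_{ij}.$$
Apply $\theta$ to (\ref{phi}). The two terms containing $\lambda$ cancel, and we are left with
$$F_i\cdot\varphi_{ij}(\theta x)=F_i\cdot\theta\varphi_{ij}(x).$$
Multiplication by $F_i$ is injective on $V_j'$. Thus $\theta$ commutes with all the $\varphi_{ij}$.

By Lemma \ref{loops}, $\theta$ preserves $W_1$ and commutes there with $u^*$ and $u'^*$. These two maps generate $\End_\Lambda(W_1)$, by Lemma \ref{generate} and (\ref{all}). Hence $\theta$ is a scalar on $W_1$.
\findem

\subsection{The surface and its inverse images}

\begin{lemma}\label{bertini}
A general member $S$ of $|M|$ is a smooth connected surface with the following properties:
\begin{enumerate}[\rm(i)]
\item each projection $S\to C_i$ is smooth outside a finite set;
\item $S$ contains no fibre of a projection $X\to C_i\times C_j$.
\end{enumerate}
\end{lemma}

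\dem Smoothness and connectedness follow from Bertini's theorem.

Since $M$ is very ample, it is three independent conditions for a section to vanish at a given point together with its differential along the fibre of $X\to C_i$. As $\dim X=3$, a general section does so at finitely many points. This gives (i).

A fibre of $X\to C_i\times C_j$ has positive genus, so it is not a line in the embedding defined by $M$. It therefore imposes at least three conditions on $|M|$. These fibres form a family of dimension two, which gives (ii).
\findem

We fix such an $S$ for the rest of the article. It does not depend on the choice of $H^*$, and its class in $H^2(X)$ is $D$.

\begin{lemma}\label{irred}
For every product $g:X'\to X$ of finite coverings as above, $g^{-1}(S)$ is irreducible.
\end{lemma}

\dem A finite purely inseparable morphism is a universal homeomorphism, so we may assume that the $g_i$ are separable. The scheme $S'=g^{-1}(S)$ is an ample divisor in a smooth projective threefold. It is therefore connected and Cohen--Macaulay. By Serre's normality criterion, it is enough to show that it is regular in codimension one.

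Let $s'$ be a point of codimension one of $S'$, and $s$ its image in $S$. By (ii), at most one of the projections $S\to C_i$ sends $s$ to a closed point. After renumbering, we may assume that $s$ maps to the generic points of $C_2$ and $C_3$.

By (i), the map $S\to C_1$ is smooth at $s$. Hence $S\times_{C_1}C_1'$ is smooth over $k$ at the points above $s$. The maps $g_2$ and $g_3$ are generically \'etale, so $S'\to S\times_{C_1}C_1'$ is \'etale at $s'$. Thus $S'$ is regular at $s'$.
\findem

\section{Case of the surface}

\subsection{Absence of a real form}

By weak Lefschetz we have $H^1(S)=V_1\oplus V_2\oplus V_3$. By hard Lefschetz, the form $\deg(x\,y\,D)$ on $H^2(X)$ is nondegenerate. The algebra $H^*(X)$ is generated in degree one. It follows that
\begin{equation}\label{R2}
R^2(S)=R^2(X)=\Big\{\xi\ :\ \xi\wedge\bigwedge\nolimits^2H^1(S)\subset R^4(S)\Big\}.
\end{equation}

\begin{prop}\label{noinv}
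Assume that $\Lambda=\Lambda_0(\sqrt{-1})$ with $\Lambda_0$ real closed. Then no antilinear involution of $H^1(S)$ preserves $R^4(S)$.
\end{prop}

\dem Let $\sigma$ be such an involution. It preserves $R^2(X)$, by (\ref{R2}).

We first show that $\sigma$ preserves each $V_i$. Let $a=\sum a_i$ and $b=\sum b_i$, with $a_i,b_i\in V_i$, be such that $0\ne a\wedge b\in R^2(X)$. For $i\ne j$, the component
$$a_i\otimes b_j-b_i\otimes a_j$$
of $a\wedge b$ is zero. Hence $a_i\wedge b_i\ne0$ for some $i$, and then $a_j=b_j=0$ for $j\ne i$. Conversely, since $\dim V_i\ge4$, every nonzero $a\in V_i$ occurs in such a pair. The set $V_1\cup V_2\cup V_3$ is thus determined by $R^2(X)$, and $\sigma$ permutes the $V_i$. Their dimensions are distinct, so it preserves each of them.

It follows that $\sigma$ extends to an antilinear automorphism of each $H^*(C_i)$, and then of $H^*(X)$. This extension preserves the image of $R^4(S)$ in $H^4(X)$, which is the orthogonal of $D$. By Poincar\'e duality, $\sigma D=\lambda D$ for some $\lambda\ne0$. Hence $\sigma F_i=\lambda F_i$ and $\sigma D_{ij}=\lambda D_{ij}$. Applying $\sigma$ to (\ref{phi}), we see that it commutes with the $\varphi_{ij}$.

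By Lemmas \ref{loops} and \ref{generate}, $\sigma$ preserves $W_1$ and commutes there with $\mathcal E$. Its fixed space in $W_1$ is then a right module over $\mathcal E\otimes\Lambda_0$, of dimension $4$ over $\Lambda_0$. But $\mathcal E\otimes\Lambda_0$ is the algebra of $2\times2$ matrices over Hamilton's quaternions, and the dimension of any of its modules is divisible by $8$. This is a contradiction.
\findem

\subsection{A simply connected example}

Embed $S$ in $\PP^6$, and let $Z$ be the blow-up of $\PP^6$ along $S$. It is a smooth projective rational variety, and it is simply connected.

\begin{theo}\label{real}
Neither $H^*(S)$ nor $H^*(Z)$ is obtained by extension of scalars from a graded algebra over an orderable subfield of $\Lambda$. In particular, neither is isomorphic to the cohomology algebra of a topological space.
\end{theo}

\dem Suppose there is a form over an orderable subfield. We may enlarge $\Lambda$ so that it is algebraically closed. A maximal orderable subfield $\Lambda_0$ containing the given one is real closed, and $\Lambda=\Lambda_0(\sqrt{-1})$. The form then gives an antilinear involution of the algebra. For $S$, this contradicts Proposition \ref{noinv}.

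For $Z$, let $j:N\to Z$ be the exceptional divisor and $\rho:N\to S$ its projection, which is a $\PP^3$-bundle. The blow-up formula gives an isomorphism
$$\iota=j_*\rho^*:H^1(S)\xrightarrow{\ \sim\ } H^3(Z).$$
The normal bundle of $N$ is $\OO(-1)$, so the self-intersection formula gives
$$\deg_Z\big(\iota x_1\cdot\iota x_2\cdot\iota x_3\cdot\iota x_4\big)=-\deg_S(x_1x_2x_3x_4).$$
An antilinear involution of $H^*(Z)$ therefore induces one of $H^1(S)$ which preserves $R^4(S)$. This is again impossible.

Finally, if a topological space has finite-dimensional cohomology with coefficients in $\Lambda$, then its rational cohomology algebra is a $\Q$-form of it.
\findem

\rqe This argument does not extend to a variety $Y$ dominating $S$. An involution of $H^*(Y)$ may exchange the three pencils coming from $S$ with other pencils of $Y$. In the next section we use derivations, which cannot move a pencil.

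\section{Case of the varieties dominating the surface}

Let $Y$ be a smooth proper variety with a dominant rational map to $S$. A rational map from a smooth variety to an abelian variety is everywhere defined \cite{Mil}. Since $S\subset A^3$, we have a surjective morphism $Y\to S$.

\medskip
\notation Let
$$Y\xrightarrow{\ f_i\ }C_i'\xrightarrow{\ g_i\ }C_i$$
be the Stein factorization of $Y\to C_i$. The $C_i'$ are smooth projective curves of genus at least $2$. We keep the notation $X'$, $g$, $V_i'$ of Section 2, and we put $f=(f_1,f_2,f_3):Y\to X'$. We identify $H^*(C_i')$ with its image in $H^*(Y)$. In particular,
$$W_1\subset V_1'\subset H^1(Y).$$

\subsection{Recognizing a pencil}

\begin{lemma}\label{pencil}
If $x\in H^1(Y)$ satisfies $x\cdot H^2(C_i')=0$, then $x\in V_i'$.
\end{lemma}

\dem Put $n=\dim Y\ge2$. By \cite{dJ}, there is an alteration $\pi:Y_1\to Y$ with $Y_1$ smooth and projective. Let $h:Y_1\to C''$ be the Stein factorization of $f_i\pi$, and let $\eta$ be a very ample class on $Y_1$.

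The field $k(C'')$ is algebraically closed in $k(Y_1)$, so a general fibre $F$ of $h$ is irreducible. Cutting it by $n-2$ general hyperplanes gives an irreducible curve. Let $\gamma:\Gamma\to Y_1$ be the normalization of the underlying reduced curve. The class $[F]\eta^{n-2}$ is a positive multiple of $\gamma_*[\Gamma]$.

The class $[F]$ spans $\pi^*H^2(C_i')$, so the hypothesis gives $\pi^*x\cdot[F]=0$. Thus $\gamma^*\pi^*x$ is orthogonal to $\gamma^*H^1(Y_1)$. By (d), it is zero.

Let $B$ be the cokernel of $\Alb\Gamma\to\Alb Y$, and let $q:Y\to B$ be the natural morphism. By (c), $x$ lies in $q^*H^1(B)$. It remains to show that $q$ factors through $f_i$.

Let $N$ be a very ample divisor on $B$. The morphism $q\pi\gamma$ is constant, and the fibres of $h$ are numerically equivalent. Hence
$$(q\pi)^*N\cdot F'\cdot\eta^{n-2}=0$$
for every closed fibre $F'$ of $h$. Each component of $F'$ contributes a nonnegative number to this intersection, and a positive number unless $q\pi$ contracts it to a point. So $q\pi$ contracts every component of every fibre of $h$.

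It follows that $q$ has finite image on each fibre of $f_i$. These fibres are connected, so $q$ contracts them. Since $f_{i*}\OO_Y=\OO_{C_i'}$, the morphism $q$ factors through $f_i$.
\findem

\begin{prop}\label{stable}
Let $\theta$ be an endomorphism of $H^1(Y)$ which preserves $R^2(Y)$. Then $\theta$ preserves each $V_i'$, and its restriction to $V_i'$ extends to a derivation of $H^*(C_i')$.
\end{prop}

\dem Let $a\in V_i'$ be nonzero. Since $\dim V_i'\ge4$, there is $b\in V_i'$, independent of $a$, with $ab=0$. Then $a\wedge b\in R^2(Y)$, so
$$\theta(a)\,b+a\,\theta(b)=0\quad\text{in }H^2(Y).$$
The cup product of $C_i'$ is nondegenerate, so there is $c\in V_i'$ with $ac=0$ and $bc\ne0$. Multiplying the relation by $c$ gives $\theta(a)\,bc=0$. By Lemma \ref{pencil}, $\theta(a)$ lies in $V_i'$.

Since $H^2(C_i')$ injects into $H^2(Y)$, we have
$$R^2(C_i')=R^2(Y)\cap\bigwedge\nolimits^2V_i'.$$
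Thus $\theta$ preserves $R^2(C_i')$ and acts on the quotient $H^2(C_i')$. This gives the required derivation.
\findem

\subsection{The main theorem}

\begin{lemma}\label{kernel}
The kernel of $f^*:H^4(X')\to H^4(Y)$ is $D^\perp=\{x:xD=0\}$.
\end{lemma}

\dem The image $f(Y)$ is contained in $g^{-1}(S)$ and surjects onto $S$. By Lemma \ref{irred}, it is the support of $g^{-1}(S)$. Its class is therefore a nonzero rational multiple of $D$.

By \cite{dJ}, there are smooth projective alterations $T\to f(Y)$ and $Y_1\to Y$ such that $Y_1\to f(Y)$ factors through a surjective morphism $Y_1\to T$. Let $x\in H^4(X')$. By (b), its inverse images on $Y$, on $Y_1$ and on $T$ vanish simultaneously. Since $T$ is a surface, the last one vanishes if and only if its degree is zero, that is, if and only if $xD=0$.
\findem

\begin{theo}\label{main}
Let $Y$ be a smooth proper variety dominating $S$. Every endomorphism of $H^1(Y)$ which preserves $R^2(Y)$ and $R^4(Y)$ preserves $W_1$ and acts on it by a scalar. In particular, this holds for every derivation of $H^*(Y)$.
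\end{theo}

\dem Let $\theta$ be such an endomorphism. By Proposition \ref{stable} and the K\"unneth formula, there is a derivation $\theta'$ of $H^*(X')$ which preserves each $V_i'$ and satisfies
$$f^*\theta'=\theta f^*\quad\text{on }H^1(X').$$

Let $x\in H^4(X')$ satisfy $f^*x=0$. It is the image of some $\xi\in\bigwedge^4H^1(X')$, and $f^*\xi$ lies in $R^4(Y)$. Then $f^*\theta'\xi=\theta f^*\xi$ also lies in $R^4(Y)$, so $f^*\theta'x=0$. By Lemma \ref{kernel}, this means that $\theta'$ preserves $D^\perp$.

For $x\in D^\perp$ we therefore have
$$x\cdot\theta'(D)=\theta'(xD)-\theta'(x)\,D=0 .$$
By Poincar\'e duality, $\theta'(D)\in\Lambda D$. We conclude by Proposition \ref{scalar}.
\findem

\subsection{Comparison with K\"ahler manifolds}

\begin{theo}\label{kahler}
Let $Y$ be a smooth proper variety dominating $S$. For every field of coefficients $\Lambda$ and every compact K\"ahler manifold $\mathcal M$, the graded algebras $H^*(Y)$ and $H^*(\mathcal M,\Lambda)$ are not isomorphic.
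\end{theo}

\dem Suppose that they are isomorphic. Then $\mathcal M$ is connected. After enlarging $\Lambda$ we may assume that it contains $\C$, so that
$$H^*(Y)\simeq H^*(\mathcal M,\C)\otimes_\C\Lambda.$$
The endomorphism which acts by $r-s$ on $H^{r,s}(\mathcal M)$ is a derivation. By Theorem \ref{main} it is a scalar on $W_1$. Hence $W_1$ is contained in $H^{1,0}\otimes\Lambda$ or in $H^{0,1}\otimes\Lambda$.

The products of elements of $W_1$ are computed on the curve $C_1$. They satisfy
\begin{equation}\label{rel}
e_1\ne0,\qquad e_1e_3=e_1e_4=0,\qquad e_3e_4\ne0 .
\end{equation}
These conditions define a constructible set over $\C$ which has a point over $\Lambda$. By the Nullstellensatz it has a point over $\C$. After conjugating if necessary, we obtain holomorphic $1$-forms $\omega_1,\omega_3,\omega_4$ on $\mathcal M$ whose classes satisfy (\ref{rel}).

Holomorphic $2$-forms on $\mathcal M$ inject into cohomology, so $\omega_1\wedge\omega_3=\omega_1\wedge\omega_4=0$. On the dense open set where $\omega_1\ne0$, both $\omega_3$ and $\omega_4$ are then proportional to $\omega_1$. Thus $\omega_3\wedge\omega_4=0$, which contradicts (\ref{rel}).
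\findem

\rqe The proof uses only the Hodge decomposition and its compatibility with products. It therefore applies as well when $\mathcal M$ is a smooth proper complex variety.

\subsection{Action of Frobenius and formal liftings}

Let $\mathcal V$ be a complete discrete valuation ring of mixed characteristic with residue field $k$, and let $K$ be its field of fractions. A formal lifting of $Y$ over $\mathcal V$ need not be algebraizable, so it does not give a complex variety. We replace the Hodge decomposition by the action of the absolute Galois group $G_K$.

We use the crystalline comparison theorem of Bhatt, Morrow and Scholze \cite{BMS}. Let $\mathcal Y$ be a smooth proper formal $\mathcal V$-scheme with special fibre $Y$, and let $U^*$ be the \'etale cohomology of its geometric generic fibre with coefficients in $\Q_p$. Then $U^*$ is a crystalline representation of $G_K$, and there is an isomorphism
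\begin{equation}\label{crys}
U^*\otimes_{\Q_p}B_{crys}\simeq H^*_{rig}(Y/K_0)\otimes_{K_0}B_{crys}
\end{equation}
compatible with products, with $G_K$ and with the Frobenius $\Phi$.

\begin{theo}\label{formal}
A smooth proper variety $Y$ dominating $S$ is not the special fibre of any smooth proper formal $\mathcal V$-scheme.
\end{theo}

\dem Suppose that $\mathcal Y$ is such a formal scheme. Here $W_1$ denotes the subspace of $H^1_{rig}(Y/K_0)$. It is stable under $\Phi$ and has slope $1/2$, because $A$ is supersingular.

Let $\mathfrak g$ be the Lie algebra of the image of $G_K$ in $\mathrm{GL}(U^*)$. Since $G_K$ acts by algebra automorphisms, $\mathfrak g$ consists of derivations. We apply Theorem \ref{main} with $\Lambda=\Frac B_{crys}$. Through (\ref{crys}), each $\delta\in\mathfrak g$ acts on $W_1\otimes\Lambda$ by a scalar $\chi(\delta)$.

We claim that $\chi(\delta)\in\Q_p$. It is an eigenvalue of $\delta$ on $U^1$, so it is algebraic over $\Q_p$. For every finite extension $K'$ of $K_0$, the ring $K'\otimes_{K_0}B_{crys}$ embeds into the field $B_{dR}$ \cite{Fon}. Hence $K_0$ is algebraically closed in $\Lambda$, and $\chi(\delta)\in K_0$. Moreover $\delta$ commutes with $\Phi$, and $\Phi$ preserves $W_1$. Applying $\Phi$ to the equation $\delta w=\chi(\delta)w$, for a nonzero $w\in W_1$, shows that $\chi(\delta)$ is fixed by the Frobenius of $K_0$. This proves the claim.

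We can now put
$$U_\chi=\{v\in U^1:\ \delta v=\chi(\delta)v\ \text{ for all }\delta\in\mathfrak g\}.$$
Then $W_1\subset U_\chi\otimes B_{crys}$. A small enough open subgroup $G'$ of $G_K$ acts through exponentials of elements of $\mathfrak g$. It therefore preserves $U_\chi$ and acts on it by a character with values in $\Q_p^\times$. So $U_\chi$ is a direct sum of one-dimensional crystalline representations of $G'$, and
$$(U_\chi\otimes B_{crys})^{G'}$$
is a direct sum of $F$-isocrystals of rank one over $K_0$. Its slopes are integers. But it contains $W_1$, which has slope $1/2$. This is a contradiction.
\findem

\begin{coro}
Every variety $T$ of dimension at least two has a smooth projective alteration $T'$ with the following property. No smooth proper variety dominating $T'$ has the rigid or $\ell$-adic cohomology algebra of a compact K\"ahler manifold, and none lifts to a smooth proper formal $\mathcal V$-scheme.
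\end{coro}

\dem Choose a dominant rational map from $T$ to $\PP^2$ and a finite morphism from $S$ to $\PP^2$. A compositum of $k(T)$ and $k(S)$ over $k(\PP^2)$ is a finite extension of $k(T)$. By \cite{dJ}, it is contained in the function field of a smooth projective alteration $T'$ of $T$. Every variety dominating $T'$ dominates $S$, so Theorems \ref{kahler} and \ref{formal} apply.
\findem

\rqe The hypothesis on the dimension is necessary, since every smooth projective curve lifts to characteristic zero.

\end{document}
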